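\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{theoremp}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}

\title{\bf Polynomial and optimal bounds in quantitative Steinitz, Helly, \& Tverberg theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

A point interior to the convex hull of a set in $\R^d$ is already interior to the convex hull of at most $2d$ of its points. Quantitative forms of this theorem of Steinitz ask how much of a ball survives such a selection, and the answers lead to quantitative Helly and Tverberg theorems. We distinguish the \emph{monochromatic} problem, where all points come from one set, from the \emph{colorful} problem, where each point comes from its own set.

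De Loera, La Haye, Rolnick, and Sober\'on \cite[Theorem 1.1]{DLRS} proved that with $2d$ colors a ball of radius $d^{-2d-2}$ survives. We replace this by a polynomial bound, and we find the optimal order $d^{-1/2}$ when $100d$ colors are available. We also improve the best monochromatic bound by a factor of order $d$. Table \ref{table} summarizes these results.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
\emph{Selection} & \emph{Previous radius} & \emph{New radius} & \emph{Theorem}\\
\hline
Colorful, $2d$ colors & $d^{-2d-2}$ \cite{DLRS} & $1/(6d(d+1))$ & \ref{thm:colorful}\\
\hline
Colorful, $100d$ colors & $d^{-2d-2}$ \cite{DLRS} & $1/(70\sqrt d)$ \ $\star$ & \ref{thm:optimal}\\
\hline
Monochromatic, $2d$ points & $1/(5d^2)$ \cite{IN} & $1/(50d)$ & \ref{thm:mono}(a)\\
\hline
Monochromatic, $(2+\ep)d$ points & $1/(5d^2)$ \cite{IN} & $\ep^2/(1400\sqrt d)$ \ $\star$ & \ref{thm:mono}(b)\\
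\hline
\end{tabular}
\caption{\emph{Radius retained from the unit ball.} The second column lists the best bounds known to us, with $\ep$ small and fixed. A star marks optimal dependence on $d$. Constants are not optimized.}
\label{table}
\end{table}

\subsection*{Quantitative Steinitz theorems: history}

We write $B_r(p)$ for the closed Euclidean ball of radius $r$ about $p$, and $B=B_1(0)$. B\'ar\'any, Katchalski, and Pach \cite{BKP} showed that if $B\subset\conv X$, then some $2d$ points of $X$ have $B_{r}(0)$ in their convex hull, with $r=d^{-2d}$. They conjectured that $r=c/\sqrt d$ is possible. Fewer than $2d$ points do not suffice for any positive radius, as the vertices of a cross-polytope show. The first polynomial bound came four decades later.

\begin{theoremp}[G.~Ivanov, M.~Nasz\'odi, 2024 \cite{IN}]
If $B\subset\conv X$, then $X$ has a subset of at most $2d$ points whose convex hull contains $B_{1/(5d^2)}(0)$. On the other hand, the convex hull of $N$ unit vectors never contains $B_r(0)$ with $r>\sqrt N/d$.
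\end{theoremp}

The second assertion, applied to the unit sphere, shows that no selection of $O(d)$ points can guarantee a radius of larger order than $d^{-1/2}$. For $N=2d$, Ivanov \cite{IvZong} has sharpened this upper bound to $1/\sqrt d$.

The colorful problem has lagged behind.

\begin{theoremp}[J.A.~De Loera, R.N.~La Haye, D.~Rolnick, P.~Sober\'on, 2015 \cite{DLRS}]
If $B\subset\conv X_i$ for $i=1,\dots,2d$, then there are $x_i\in X_i$ such that $\conv\{x_1,\dots,x_{2d}\}$ contains the ball of radius $d^{-2d-2}$ about the origin.
\end{theoremp}

Recently Ivanov extended this theorem to balls with different centers \cite{IvCenters} and to concentric ellipsoids of different shapes \cite{IvVolume}, with losses of the form $d^{-O(d^2)}$. We know of no earlier improvement in the order of the radius.

\subsection*{Carath\'eodory-type contributions}

Our main result keeps the optimal number of colors.

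\begin{theorem}[Colorful Steinitz with polynomial radius]\label{thm:colorful}
Let $X_1,\dots,X_{2d}\subset\R^d$ satisfy $B\subset\conv X_i$ for all $i$. Then there are $x_1\in X_1,\dots,x_{2d}\in X_{2d}$ such that
\[
B_r(0)\subset\conv\{x_1,\dots,x_{2d}\},\qquad r=\frac1{6d(d+1)}.
\]
\end{theorem}

A constant factor more colors gives the optimal order of the radius.

\begin{theorem}[Colorful Steinitz with optimal radius]\label{thm:optimal}
Let $X_1,\dots,X_{100d}\subset\R^d$ satisfy $B\subset\conv X_i$ for all $i$. Then there are $x_1\in X_1,\dots,x_{100d}\in X_{100d}$ such that
\[
B_r(0)\subset\conv\{x_1,\dots,x_{100d}\},\qquad r=\frac1{70\sqrt d}.
\]
\end{theorem}

When all the colors coincide, both theorems can be strengthened.

\begin{theorem}[Monochromatic Steinitz]\label{thm:mono}
Let $X\subset\R^d$ satisfy $B\subset\conv X$.
\begin{enumerate}
\item[(a)] There are at most $2d$ points of $X$ whose convex hull contains $B_r(0)$ with $r=1/(50d)$.
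\item[(b)] For $0<\ep\le1$, there are at most $(2+\ep)d$ points of $X$ whose convex hull contains $B_r(0)$ with $r=\ep^2/(1400\sqrt d)$.
\end{enumerate}
\end{theorem}

Part (b) is the conjecture of B\'ar\'any, Katchalski, and Pach with $2+\ep$ in place of $2$. One would like to have the optimal radius and the optimal number of points at once.

\begin{conjecture}\label{conj}
Theorem \ref{thm:colorful} holds with $r=c/\sqrt d$ for an absolute constant $c>0$.
\end{conjecture}

We do not prove this. With exactly $2d$ points our bounds fall short of it by a factor of order $d^{3/2}$ in the colorful case, and of order $d^{1/2}$ in the monochromatic case, which is the original conjecture.

Several ingredients of the proofs come from earlier work. Choosing a basis and then cancelling its sum with $d$ further points is the scheme of \cite{BKP,DLRS,Nas,IN,IvVolume}. The new step for Theorem \ref{thm:colorful} is Lemma \ref{lem:spare}: one spare color lets us choose the cancelling points again so that they reach in any prescribed direction. For the other theorems we measure the price of cancellation by an exponential integral over the polar body, a function that also underlies the entropic barrier \cite{BE}. To certify that a ball is covered we use the volume of a Minkowski difference, a device of Reis and Rothvoss \cite{RR}, in the role of the barrier of Batson, Spielman, and Srivastava \cite{BSS}. The adding and dropping of constraints in the proof of Theorem \ref{thm:optimal} is in the spirit of Vaidya's cutting plane method \cite{Vai}.

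\subsection*{Helly-type contributions}

B\'ar\'any, Katchalski, and Pach also proved Helly theorems for diameter and volume, with subfamilies of size $2d$. For diameter, the best previous loss is of order $d^2$ \cite{AAK,IN}. With subfamilies whose size is a large multiple of $d$, Brazitikos \cite{BraDiam} obtained $d^{3/2}$ in general and $d^{1/2}$ for symmetric sets. Theorem \ref{thm:mono} improves the general bounds.

\begin{corollary}[Quantitative Helly with diameter]\label{cor:diam}
Let $\ff$ be a finite family of closed convex sets in $\R^d$. If every subfamily of at most $2d$ sets has an intersection of diameter at least $1$, then $\diam(\bigcap\ff)\ge1/(100d)$. If this holds for every subfamily of at most $(2+\ep)d$ sets, where $0<\ep\le 1$, then $\diam(\bigcap\ff)\ge\ep^2/(2800\sqrt d)$.
\end{corollary}

For volume, Nasz\'odi \cite{Nas} proved a bound $d^{-O(d)}$ and showed that nothing better than $(c\sqrt d)^{-d}$ is possible. Brazitikos \cite{BraVol} reached $(Cd)^{-3d/2}$. Friedland \cite{Fri} recently attained the optimal order using subfamilies of size $Ad$, for an absolute constant $A$. Our method attains it with exactly $2d$ sets.

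\begin{theorem}[Optimal quantitative Helly with volume]\label{thm:volume}
Let $\ff$ be a finite family of convex sets in $\R^d$. If every subfamily of at most $2d$ sets has an intersection of volume at least $1$, then
\[
\vol\Big(\bigcap\ff\Big)\ge(67\sqrt d)^{-d}.
\]
\end{theorem}

\subsection*{Tverberg-type contributions}

The quantitative Tverberg theorem \cite[Theorem 1.12]{DLRS} inherits the radius $d^{-2d-2}$ from the colorful Steinitz theorem. The same reduction now gives the following.

\begin{corollary}[Continuous quantitative Tverberg]\label{cor:tverberg}
Let $(N,r)$ be either $\big(2d,\frac1{6d(d+1)}\big)$ or $\big(100d,\frac1{70\sqrt d}\big)$, and let $n=(Nm-1)(d+1)+1$. Suppose that $T_1,\dots,T_n\subset\R^d$ and that each $\conv T_i$ contains a ball of radius $1$. Then there are $t_i\in T_i$ and a partition of $\{1,\dots,n\}$ into sets $A_1,\dots,A_m$ such that
\[
\bigcap_{k=1}^m\conv\{t_i:i\in A_k\}
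\]
contains a ball of radius $r$.
\end{corollary}

The proofs are grouped by type in Sections \ref{sec:car}, \ref{sec:helly}, and \ref{sec:tv}.

\section{Proofs of quantitative Carath\'eodory theorems}\label{sec:car}

If $B\subset\conv X$ and $\theta<1$, then $B_\theta(0)$ lies in the convex hull of finitely many nonzero points of $X$. To see this, take a polytope between $B_\theta(0)$ and $B$ and apply Carath\'eodory's theorem to its vertices. Each proof in this section gives a radius strictly larger than the one stated. So we may assume that \emph{the sets $X$ and $X_i$ are finite and do not contain the origin}.

A \emph{system} is a finite list of pairs $(x_i,\lambda_i)$ with $x_i\in\R^d$ and $\lambda_i\ge0$. We always write $y_i=\lambda_ix_i$. The \emph{weight} of the system is $\sum\lambda_i$ and its \emph{sum} is $\sum y_i$. It is \emph{balanced} if its sum is zero. A \emph{colorful system on $J$} has one pair $(x_j,\lambda_j)$ with $x_j\in X_j$ for each color $j\in J$. Every ball we find is certified by the following observation.

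\begin{lemma}\label{lem:ball}
Suppose that a balanced system has weight at most $W$, and that for some $\rho>0$ we have $\sum_i|\ip{y_i}{u}|\ge\rho|u|$ for all $u$. Then the convex hull of the $x_i$ contains $B_{\rho/(2W)}(0)$.
\end{lemma}

\begin{proof}
The numbers $\ip{y_i}{u}$ add up to zero, so the positive ones add up to at least $\rho|u|/2$. Hence $\max_i\ip{x_i}{u}\ge\rho|u|/(2W)$ for all $u$.
\end{proof}

If $y_1,\dots,y_d$ is a basis with dual basis $y_1^*,\dots,y_d^*$, then $u=\sum\ip{y_i}{u}y_i^*$. Therefore
\begin{equation}\label{eq:dual}
\sum_{i=1}^d|\ip{y_i}{u}|\ge\frac{|u|}{\max_i|y_i^*|}\qquad\text{for all }u.
\end{equation}
Recall also that $1/|y_i^*|$ is the distance from $y_i$ to the span of the other basis vectors.

\subsection{Colorful Steinitz with $2d$ colors}

We need the conic form of the colorful Carath\'eodory theorem.

\begin{theoremp}[I.~B\'ar\'any, 1982 \cite{Bar}]
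Let $Y_1,\dots,Y_n$ be nonempty subsets of $\R^n$. If a vector is a nonnegative combination of points of $Y_i$ for every $i$, then it is a nonnegative combination of some $v_1\in Y_1,\dots,v_n\in Y_n$.
\end{theoremp}

\begin{lemma}[Using a spare color]\label{lem:spare}
Let $|J|\ge d+1$, and suppose that $B\subset\conv X_j$ for all $j\in J$. Let $z$ be a unit vector and $\eta>0$. If some colorful system on $J$ has sum $v$ and weight $w$, then some colorful system on $J$ has sum $v$, has weight at most $w+\eta$, and satisfies
\[
\sum_{j\in J}|\ip{y_j}{z}|\ge\eta.
\]
\end{lemma}

\begin{proof}
The colorful systems on $J$ with sum $v$ and weight at most $w+\eta$ form a nonempty compact set. It therefore suffices to obtain the lower bound $\theta\eta$ for each $0<\theta<1$. Put $f(x)=|\ip{x}{z}|-\theta$, and maximize
\[
R=\sum_{j\in J}\lambda_jf(x_j)
\]
over this compact set. The given system shows that the maximum is at least $-\theta w$. If some maximizer has weight exactly $w+\eta$, then it satisfies
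\[
\sum_j|\ip{y_j}{z}|=R+\theta(w+\eta)\ge\theta\eta,
\]
and we are done. Suppose that none does. Take a maximizer for which $S=\{j:\lambda_j>0\}$ is as small as possible.

\medskip\noindent\textbf{Claim.} The vectors $x_j$, $j\in S$, are linearly independent.

\medskip
Otherwise $\sum_{j\in S}\delta_jx_j=0$ with some $\delta_j<0$. The coefficients $\lambda_j+h\delta_j$ are admissible for small $h$ of either sign, so $R$ does not depend on $h$. Increase $h$ until a coefficient vanishes or the weight reaches $w+\eta$. Either event contradicts our choices, which proves the claim.

\medskip
In particular $|S|\le d$. Lift each point $x$ to $\hat x=(x,f(x))\in\R^{d+1}$, and let $\omega=(0,\dots,0,1)$. For any $j\in J$, write $z$ and $-z$ as convex combinations of points of $X_j$ and average the two. This gives a probability vector $\mu$ on $X_j$ with
\[
\sum_x\mu(x)x=0,\qquad\sum_x\mu(x)f(x)\ge1-\theta>0.
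\]
Thus $\omega$ is a nonnegative combination of lifted points of $X_j$.

The quotient of $\R^{d+1}$ by the span of $\{\hat x_j:j\in S\}$ has dimension $d+1-|S|$, and $J\setminus S$ has at least this many colors. B\'ar\'any's theorem in the quotient gives points $x_j'\in X_j$ and numbers $\nu_j\ge0$ for $j\in J\setminus S$, and real numbers $\gamma_j$ for $j\in S$, such that
\[
\sum_{j\in J\setminus S}\nu_j\hat x_j'+\sum_{j\in S}\gamma_j\hat x_j=\omega.
\]
For small $h>0$, use the pairs $(x_j',h\nu_j)$ for $j\notin S$ and $(x_j,\lambda_j+h\gamma_j)$ for $j\in S$. They form a colorful system with sum $v$ and weight less than $w+\eta$. Its value of $R$ exceeds the maximum by $h$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:colorful}]
Consider the balanced colorful systems on $\{1,\dots,2d\}$ of weight at most $1$. For $1\le k\le d$, let $V_k$ be the largest $k$-dimensional volume of a parallelepiped spanned by $k$ of the vectors $y_i$ of such a system. The maximum exists by compactness. Put $V_0=1$, attained by the system with all $\lambda_i=0$.

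\medskip\noindent\textbf{Claim.} For $0\le k\le d-1$ we have $V_{k+1}\ge V_k/\big(ed(2d-k)\big)$.

\medskip
Take a system and a set $I$ of $k$ colors attaining $V_k$. Let $z$ be a unit vector orthogonal to all $y_i$ with $i\in I$. The set $J$ of remaining colors has $2d-k\ge d+1$ elements. Apply Lemma \ref{lem:spare} with $\eta=1/d$ to the part of the system on $J$, and leave the part on $I$ unchanged. The result is a balanced colorful system of weight at most $1+1/d$ in which
\[
|\ip{y_j}{z}|\ge\frac1{d(2d-k)}\qquad\text{for some }j\in J.
\]
The vectors indexed by $I\cup\{j\}$ span a parallelepiped of volume at least $V_k/(d(2d-k))$. Dividing all coefficients by $1+1/d$ divides this volume by $(1+1/d)^{k+1}\le e$. This proves the claim.

\medskip
It follows that all $V_k$ are positive and that
\[
\frac{V_d}{V_{d-1}}\ge\rho:=\frac1{ed(d+1)}.
\]
Now take a system and $d$ of its vectors attaining $V_d$. Any $d-1$ of these span a volume of at most $V_{d-1}$. So each of them is at distance at least $\rho$ from the span of the others. By \eqref{eq:dual} and Lemma \ref{lem:ball}, the convex hull of the $2d$ chosen points contains $B_{\rho/2}(0)$. Since $2e<6$, the theorem follows.
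\end{proof}

\subsection{Monochromatic Steinitz with $2d$ points}\label{sec:laplace}

For $x\in\R^d$ let $s_x(u)=1-\ip{x}{u}$. The polar of a set $X$ is
\[
X^\circ=\{u:s_x(u)\ge0\text{ for all }x\in X\}.
\]
To a system we attach the affine function
\[
g=\sum_i\lambda_is_{x_i}.
\]
For a balanced system, $g$ is constant and equal to the weight. In general, its maximum on the polar tells us what it costs to balance the system.

\begin{lemma}\label{lem:complete}
Let $X$ be finite with the origin interior to $\conv X$. Suppose that a system of points of $X$ has $g\le W$ on $X^\circ$. Then one can append at most $d$ pairs, with points in $X$, to obtain a balanced system of weight at most $W$.
\end{lemma}

\begin{proof}
Let $v$ be the sum of the system. We may assume $v\neq0$. Put $\gamma=\max_{u\in X^\circ}\ip{-v}{u}>0$, so that $\sum\lambda_i+\gamma\le W$. By polarity, $-v/\gamma$ lies on the boundary of $\conv X$. It lies in a facet, so it is a convex combination of at most $d$ points of $X$. Append these points, with their coefficients multiplied by $\gamma$.
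\end{proof}

We replace the maximum of $g$ by a smoother quantity. For a convex body $K$ and an affine function $g$, let $\pi$ be the probability measure on $K$ with density proportional to $e^g$. We write $\E$ for its expectation and $b$ for its barycenter, which is interior to $K$. We use two standard facts, for which see \cite{LV}. First, marginals and tail functions of log-concave functions are log-concave (Pr\'ekopa). Second, a halfspace containing the barycenter of a log-concave probability density has measure at least $1/e$ (Gr\"unbaum). Part (a) below is a form of an inequality of Fradelizi \cite{Fra}.

\begin{lemma}\label{lem:laplace}
In this setting the following hold.
\begin{enumerate}
\item[(a)] If $c\mapsto c^q/\int_Ke^{cg}$, $c>0$, is maximal at $c=1$, then $\E g=q$ and $g\le q+d$ on $K$.
\item[(b)] If $x\ne0$ and $\pi(s_x\ge0)\ge9/10$, then $s_x(b)>0$, and the number $\lambda(x)=1/(6s_x(b))$ satisfies
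\[
\int_{K\cap\{s_x\ge0\}}e^{g+\lambda(x)s_x}\le2.05\int_Ke^g.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Differentiating at $c=1$ gives $\E g=q$. For $u_0\in K$ and $0<h<1$, the set $(1-h)K+hu_0$ lies in $K$. A change of variables and Jensen's inequality give
\[
1\ge(1-h)^d\,\E e^{h(g(u_0)-g)}\ge(1-h)^de^{h(g(u_0)-q)}.
\]
Take logarithms, divide by $h$, and let $h\to0$.

(b) Put $\bar s=s_x(b)$ and $G(\tau)=\pi(s_x\ge\tau)$. Gr\"unbaum's inequality gives $G(\bar s)\le1-1/e<9/10\le G(0)$. Hence $\bar s>0$ and $G(\bar s)/G(0)\le e^{-1/3}$. By log-concavity, $G(\tau)\le e^{-\tau/(3\bar s)}$ for $\tau\ge\bar s$. With $\lambda=1/(6\bar s)$, the ratio of the two integrals is
\[
G(0)+\lambda\int_0^\infty e^{\lambda\tau}G(\tau)\,d\tau
\le e^{\lambda\bar s}+\lambda\int_{\bar s}^\infty e^{-\lambda\tau}\,d\tau
=e^{1/6}+e^{-1/6}<2.05.\qedhere
\]
\end{proof}

The hypothesis $B\subset\conv X$ will enter only through the next lemma.

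\begin{lemma}\label{lem:average}
Let $B\subset\conv X$, let $\ell$ be a seminorm, and let $b\in\R^d$. If $\ell(x)\le A\,s_x(b)$ for all $x\in X$, then $\ell(z)\le A$ for every unit vector $z$.
\end{lemma}

\begin{proof}
The convex function $x\mapsto\ell(x)+A\ip{x}{b}$ is at most $A$ on $X$, and hence on $B$. Average its values at $z$ and $-z$.
\end{proof}

We will repeatedly maximize quotients with denominator $\int_Ke^g$, where $K$ is the polar of a finite set containing the points of the system. On $K$ we have $g\ge0$, and on $K/2$ we have $g\ge\frac12\sum\lambda_i$. Thus
\begin{equation}\label{eq:growth}
\int_Ke^g\ge\vol(K/2)\exp\Big(\frac12\sum_i\lambda_i\Big).
\end{equation}
Our numerators are upper semicontinuous and grow at most polynomially with the weight, so the maxima exist.

\begin{proof}[Proof of Theorem \ref{thm:mono}(a)]
Let $K=X^\circ$. Among all systems of $d$ points of $X$, maximize
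\[
\frac{|\det(y_1,\dots,y_d)|}{\int_Ke^g}.
\]
The maximum is positive. The numerator is homogeneous of degree $d$ in the coefficients, so Lemma \ref{lem:laplace}(a) gives $g\le2d$ on $K$.

Fix $i$ and $x\in X$, and replace $(x_i,\lambda_i)$ by $(x,\lambda(x))$. Both $s_x$ and $s_{x_i}$ are nonnegative on $K$. So by Lemma \ref{lem:laplace}(b) the denominator is multiplied by at most $2.05$. The numerator is multiplied by $\lambda(x)|\ip{x}{y_i^*}|$. Maximality gives
\[
|\ip{x}{y_i^*}|\le12.3\,s_x(b)\qquad\text{for all }x\in X.
\]
By Lemma \ref{lem:average}, $|y_i^*|\le12.3$ for every $i$.

Lemma \ref{lem:complete} extends the system to a balanced one with at most $2d$ points and weight at most $2d$. By \eqref{eq:dual} and Lemma \ref{lem:ball}, their convex hull contains the ball of radius $1/(49.2\,d)$ about the origin.
\end{proof}

\subsection{The optimal radius}

A single basis cannot give more than the order $1/d$ in Lemma \ref{lem:ball} when $X$ is the unit sphere. We therefore use more vectors and replace the determinant by another numerator. For a system and $t\ge0$, define
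\[
Z=\sum_i[-y_i/2,\,y_i/2],\qquad Q=\{z:z+tB\subset Z\}.
\]
If $Q\ne\emptyset$, then $0\in Q$ by symmetry and convexity. This means that
\begin{equation}\label{eq:zonotope}
\sum_i|\ip{y_i}{u}|\ge2t|u|\qquad\text{for all }u.
\end{equation}

\begin{lemma}\label{lem:zonotope}
Let $p>0$. Fix a system whose vectors $y_i$ span $\R^d$, and choose $t$ to maximize $t^p\vol Q$. There is a norm $\ell$ on $\R^d$ with the following properties, where $t$ is kept fixed in (i) and (ii).
\begin{enumerate}
\item[(i)] Appending a vector $y$ multiplies $\vol Q$ by at least $1+\ell(y)$.
\item[(ii)] Deleting $y_i$ multiplies $\vol Q$ by at least $1-\ell(y_i)$.
\item[(iii)] $\sum_i\ell(y_i)=d+p$.
\item[(iv)] Some unit vector $z$ has $\ell(z)\ge p/(3t\sqrt d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $t>0$ and $\vol Q>0$. The polytope $Q$ is obtained by moving every facet hyperplane of $Z$ inward by $t$. Let $\xi$ range over the outer unit normals of the facets of $Q$, let $A_\xi$ be their areas, and let $A=\sum A_\xi$. We use the standard formulas for volume, its first variation, and areas of projections \cite{Sch}. Define
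\[
\ell(y)=\frac1{2\vol Q}\sum_\xi A_\xi|\ip{y}{\xi}|=\frac{|y|\vol_{d-1}(Q|y^\perp)}{\vol Q},
\]
where $Q|y^\perp$ is the orthogonal projection.

After appending $y$, the new set contains $Q+[-y/2,y/2]$. Every chord of $Q$ parallel to $y$ is lengthened by $|y|$, which gives (i).

For (ii), write $Z=Z'+[-y_i/2,y_i/2]$. If both points $z\pm y_i/2$ lie in $Q$, then $z+tB+[-y_i/2,y_i/2]\subset Z$. Comparing support functions gives $z+tB\subset Z'$. So every chord of $Q$ parallel to $y_i$ is shortened by at most $|y_i|$.

The derivative of $\vol Q$ with respect to $t$ is $-A$. The choice of $t$ therefore gives $tA=p\vol Q$. At each facet normal $\xi$ of $Q$, its support function is $h_Q(\xi)=\frac12\sum_i|\ip{y_i}{\xi}|-t$. Hence
\[
d\vol Q=\sum_\xi A_\xi h_Q(\xi)=\vol Q\sum_i\ell(y_i)-tA,
\]
which is (iii).

Finally, the average of $|\ip{z}{\xi}|$ over unit vectors $z$ is at least $\sqrt{2/(\pi d)}$. So the average of $\ell(z)$ is at least $\frac{p}{2t}\sqrt{2/(\pi d)}\ge p/(3t\sqrt d)$, which gives (iv).
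\end{proof}

In both of the following proofs we maximize
\begin{equation}\label{eq:psi}
\Psi=\frac{t^p\vol Q}{\int_Ke^g}
\end{equation}
over systems and over $t\ge0$. The numerator vanishes unless $t\le\frac12\sum|y_i|$, so the maxima exist by \eqref{eq:growth}. At a positive maximum, Lemma \ref{lem:zonotope} applies. Also, multiplying $t$ and all the $\lambda_i$ by $c$ multiplies the numerator by $c^{d+p}$. Lemma \ref{lem:laplace}(a) then gives
\begin{equation}\label{eq:cost}
\E g=d+p,\qquad g\le2d+p\ \text{ on }K.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:mono}(b)]
Put $K=X^\circ$, $a=\lfloor\ep d\rfloor$, $n=d+a$, and $p=(a+1)/2$. For $k\ge d$, let $M_k>0$ be the maximum of $\Psi$ over systems of $k$ points of $X$, with repetitions allowed.

At a maximizer for $M_{n+1}$, Lemma \ref{lem:zonotope}(iii) gives an index $i$ with
\[
1-\ell(y_i)\ge1-\frac{d+p}{n+1}=\frac p{n+1}.
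\]
Deleting this pair does not increase $\int_Ke^g$. By Lemma \ref{lem:zonotope}(ii), $M_n\ge\frac p{n+1}M_{n+1}$.

Now take a maximizer for $M_n$, with its own $t$, $\ell$, and $b$. For $x\in X$, append the pair $(x,\lambda(x))$. Lemmas \ref{lem:laplace}(b) and \ref{lem:zonotope}(i) give
\[
\frac{1+\lambda(x)\ell(x)}{2.05}\le\frac{M_{n+1}}{M_n}\le\frac{n+1}p.
\]
Thus $\ell(x)\le12.3\,\frac{n+1}{p}\,s_x(b)$ for all $x\in X$. Lemmas \ref{lem:average} and \ref{lem:zonotope}(iv) yield
\[
t\ge\frac{p^2}{37(n+1)\sqrt d}.
\]

By \eqref{eq:cost} and Lemma \ref{lem:complete}, the system extends to a balanced one with at most $n+d\le(2+\ep)d$ points and weight at most $2d+p$. By \eqref{eq:zonotope} and Lemma \ref{lem:ball}, their convex hull contains the ball of radius $t/(2d+p)$ about the origin. Since $\ep d/2\le p\le d$ and $n+1\le3d$, this radius is at least $\ep^2/(1332\sqrt d)$.
\end{proof}

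In the colorful problem there is no common polar body. We use the polar of the chosen points instead. Deleting a point now enlarges $K$, and the next lemma controls the effect.

\begin{lemma}\label{lem:drop}
Consider a system of nonzero points such that $K=\{x_1,\dots,x_N\}^\circ$ is bounded. Let $K_j$ be the polar of the points with index other than $j$. There are numbers $\sigma_j\ge0$ with $\sum_j\sigma_j\le d$ such that, whenever $\sigma_j\le1/20$ and $\lambda_js_{x_j}(b)\le1/20$,
\[
\int_{K_j}e^{g-\lambda_js_{x_j}}\le\Big(1+\frac43\sigma_j\Big)\int_Ke^g.
\]
\end{lemma}

\begin{proof}
Write $s_j=s_{x_j}$, $\bar s_j=s_j(b)>0$, and $I=\int_Ke^g$. Let $\varphi_j$ be the density of the image under $s_j$ of the measure $I^{-1}e^g\,du$ on $K_j$. The slices $K_j\cap\{s_j=\tau\}$ are bounded because $K$ is. So $\varphi_j$ is a finite log-concave function, and
\[
\int_0^\infty\varphi_j(\tau)\,d\tau=1,\qquad\int_0^\infty\tau\varphi_j(\tau)\,d\tau=\bar s_j.
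\]
Put $\sigma_j=\bar s_j\lim_{\tau\uparrow0}\varphi_j(\tau)$.

For $h>0$, consider the dilate
\[
K^h=b+(1+h)(K-b)=\{u:s_j(u)\ge-h\bar s_j\text{ for all }j\}.
\]
Since $\E g=g(b)$, we have
\[
I^{-1}\int_{K^h}e^g=(1+h)^d\,\E e^{h(g-g(b))}=1+hd+O(h^2).
\]
The sets $K_j\cap\{-h\bar s_j\le s_j<0\}$ are pairwise disjoint subsets of $K^h\setminus K$. Therefore
\[
\sum_j\int_{-h\bar s_j}^0\varphi_j\le hd+O(h^2).
\]
Dividing by $h$ and letting $h\to0$ gives $\sum\sigma_j\le d$.

Now fix $j$ as in the statement. The ratio of the two integrals there is
\[
\int_\R e^{-\lambda_j\tau}\varphi_j(\tau)\,d\tau\le1+\int_{-\infty}^0e^{\lambda_j|\tau|}\varphi_j(\tau)\,d\tau.
\]
We may assume that $\varphi_j$ is positive at some negative argument. Then it is continuous at $0$, and $\varphi_j(0)=\sigma_j/\bar s_j$. By Markov's inequality $\int_0^{2\bar s_j}\varphi_j\ge1/2$. Hence some $\tau_0\in(0,2\bar s_j]$ has $\varphi_j(\tau_0)\ge1/(4\bar s_j)\ge5\varphi_j(0)$. Log-concavity gives
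\[
\varphi_j(\tau)\le\frac{\sigma_j}{\bar s_j}\,5^{-|\tau|/(2\bar s_j)}\qquad\text{for }\tau<0.
\]
So the integral over the negative axis is at most $\sigma_j/(\frac12\ln5-\frac1{20})\le\frac43\sigma_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
Use \eqref{eq:psi} with $p=d$. Here $K$ is the polar of all the points of the system, including those with $\lambda_j=0$. If $K$ is unbounded, then $\int_Ke^g=\infty$ and we set $\Psi=0$.

Let $M$ be the maximum of $\Psi$ over colorful systems on all $100d$ colors. Let $M'$ be its maximum over colorful systems on any $100d-1$ of the colors. There are finitely many choices of points, so both maxima exist. They are positive by Theorem \ref{thm:colorful}.

\medskip\noindent\textbf{Claim.} $M'\ge\frac{14}{15}M$.

\medskip
At a maximizer for $M$ we have
\[
\sum_j\ell(y_j)=2d,\qquad\sum_j\lambda_js_{x_j}(b)=\E g=2d,\qquad\sum_j\sigma_j\le d,
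\]
by Lemma \ref{lem:zonotope}(iii), by \eqref{eq:cost}, and by Lemma \ref{lem:drop}, respectively. All the terms are nonnegative, so some color $j$ has
\[
\ell(y_j)+\lambda_js_{x_j}(b)+\sigma_j\le\frac{5d}{100d}=\frac1{20}.
\]
By Lemmas \ref{lem:zonotope}(ii) and \ref{lem:drop}, deleting this color multiplies $\Psi$ by at least
\[
\frac{1-\ell(y_j)}{1+\frac43\sigma_j}\ge1-\ell(y_j)-\frac43\sigma_j\ge\frac{14}{15}.
\]
This proves the claim.

\medskip
Now take a maximizer for $M'$, with its own $K$, $\pi$, $b$, $t$, and $\ell$. Let $j$ be the missing color, and let $x\in X_j$. By the claim, appending $x$ with any coefficient multiplies $\Psi$ by at most $15/14$.

Appending $(x,0)$ multiplies $\Psi$ by $1/\pi(s_x\ge0)$. Hence $\pi(s_x\ge0)\ge14/15$, and Lemma \ref{lem:laplace}(b) applies to $x$. Appending $(x,\lambda(x))$ instead gives
\[
\frac{1+\lambda(x)\ell(x)}{2.05}\le\frac{15}{14}.
\]
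Thus $\ell(x)\le7.2\,s_x(b)$ for all $x\in X_j$. Lemmas \ref{lem:average} and \ref{lem:zonotope}(iv) give $t\ge\sqrt d/21.6$.

Since $K$ is bounded, the origin is interior to the convex hull of the chosen points. By \eqref{eq:cost}, we can apply Lemma \ref{lem:complete} with $W=3d$ and with $X$ equal to the set of chosen points. This balances the system without using any new point. By \eqref{eq:zonotope} and Lemma \ref{lem:ball}, the convex hull of the chosen points contains the ball of radius $t/(3d)\ge1/(65\sqrt d)$ about the origin. Choose the point of color $j$ arbitrarily.
\end{proof}

\section{Proofs of quantitative Helly theorems}\label{sec:helly}

\subsection{Helly with diameter}

\begin{proof}[Proof of Corollary \ref{cor:diam}]
This is the usual polarity argument. Let $r$ be the radius in the relevant part of Theorem \ref{thm:mono}. Since $2d\ge d+1$, Helly's theorem lets us assume that $0\in\bigcap\ff$. Suppose that $\diam(\bigcap\ff)<\delta<r/2$.

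Let $X$ be the union of the polars of the members of $\ff$. The closure of $\conv X$ is $(\bigcap\ff)^\circ$, whose interior contains $B_{1/\delta}(0)$. So $B_{1/\delta}(0)\subset\conv X$. Theorem \ref{thm:mono} selects at most $2d$, respectively $(2+\ep)d$, points of $X$ whose convex hull contains $B_{r/\delta}(0)$. For each selected point, take a member of $\ff$ whose polar contains it. The intersection of these members lies in $B_{\delta/r}(0)$. Its diameter is less than $1$, a contradiction.
\end{proof}

\subsection{Helly with volume}

As in \cite{Nas}, we start from John's theorem \cite{John} and select contact points in the manner of Dvoretzky and Rogers. The gain comes from choosing their coefficients by Lemma \ref{lem:laplace}(b), which keeps the price of balancing linear in $d$.

\begin{proof}[Proof of Theorem \ref{thm:volume}]
Taking closures changes none of the volumes, so assume that the sets are closed. The volume theorem of \cite{BKP} shows that $\bigcap\ff$ has positive volume. If it is unbounded, its volume is infinite. We may thus assume that it is a convex body. It suffices to find at most $2d$ members whose intersection has volume at most $(67\sqrt d)^d\vol(\bigcap\ff)$.

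This goal is affinely invariant, so let $B$ be the ellipsoid of largest volume in $\bigcap\ff$. John's theorem gives a finite set $X$ of unit vectors on the boundary of $\bigcap\ff$ and a positive probability vector $\mu$ on $X$ with
\[
\sum_x\mu(x)x=0,\qquad\sum_x\mu(x)\,x\otimes x=\frac1d\,\mathrm{Id}.
\]
Each $x\in X$ lies on the boundary of a member of $\ff$. That member contains $B$, so it lies in $\{s_x\ge0\}$. Also $\vol(\bigcap\ff)\ge\vol B\ge(2/\sqrt d)^d$. It is therefore enough to find at most $2d$ points of $X$ whose polar has volume at most $134^d$.

The origin is interior to $\conv X$, so $K=X^\circ$ is a convex body. We build a system of $d$ points of $X$ one pair at a time, starting from the empty system. Suppose that $k<d$ pairs have been chosen, with $y_1,\dots,y_k$ linearly independent. Let $b$ be the barycenter of the current measure $\pi$ on $K$, and let $P$ be the orthogonal projection onto $\{y_1,\dots,y_k\}^\perp$. Then
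\[
\sum_x\mu(x)|Px|\ge\sum_x\mu(x)|Px|^2=\frac{d-k}d,\qquad\sum_x\mu(x)s_x(b)=1.
\]
So some $x\in X$ has $|Px|\ge\frac{d-k}d\,s_x(b)$. Append $(x,\lambda(x))$. The new vector satisfies $|Py_{k+1}|\ge(d-k)/(6d)$, and $\int_Ke^g$ is multiplied by at most $2.05$. After $d$ steps,
\[
|\det(y_1,\dots,y_d)|\ge\frac{d!}{(6d)^d},\qquad\int_Ke^g\le2.05^d\vol K.
\]

For $u_0\in K$ we have $g\ge g(u_0)/2$ on $(K+u_0)/2$, because $g\ge0$ on $K$. Hence $2^{-d}e^{g(u_0)/2}\le2.05^d$, which gives $g(u_0)\le3d$. By Lemma \ref{lem:complete}, at most $d$ further points extend the system to a balanced one of weight at most $3d$.

Let $L$ be the polar of these at most $2d$ points. The affine function of the extended system is a constant, at most $3d$, and each of its terms is nonnegative on $L$. Therefore $L$ lies in the simplex
\[
\Big\{u:\ \lambda_is_{x_i}(u)\ge0\text{ for }1\le i\le d,\quad\sum_{i=1}^d\lambda_is_{x_i}(u)\le3d\Big\}.
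\]
It follows that
\[
\vol L\le\frac{(3d)^d}{d!\,|\det(y_1,\dots,y_d)|}\le\frac{(18d^2)^d}{(d!)^2}\le(18e^2)^d<134^d.\qedhere
\]
\end{proof}

\section{Proof of the quantitative Tverberg theorem}\label{sec:tv}

The reduction below is the one in \cite{DLRS}, included for completeness.

\begin{proof}[Proof of Corollary \ref{cor:tverberg}]
Let $B_1(c_i)\subset\conv T_i$. By Tverberg's theorem \cite{Tve}, the indices can be split into $Nm$ classes $C$ such that the sets $\conv\{c_i:i\in C\}$ share a point $q$. For each class,
\[
\conv\Big(\bigcup_{i\in C}T_i\Big)\supset\conv\{c_i:i\in C\}+B\supset B_1(q).
\]
Group the classes into $m$ blocks of $N$ classes each, and let $A_k$ be the union of the classes in the $k$th block. Within each block, apply Theorem \ref{thm:colorful} or Theorem \ref{thm:optimal}, centered at $q$, to the $N$ sets $\bigcup_{i\in C}T_i$. This picks $t_i\in T_i$ for one index $i$ in each class, and the points picked in each block have $B_r(q)$ in their convex hull. Choose the remaining $t_i$ arbitrarily.
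\end{proof}

\end{document}
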